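\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{A short proof of the Ohsawa-Takegoshi theorem via the minimal extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The extension theorem of Ohsawa and Takegoshi [13] is a basic tool in several complex variables. This note proves it in the form treated by Chen [8], with the best constant (cf. [7], [10]):

\medskip

\textbf{Theorem.} {\it Let $\varphi$ be plurisubharmonic on a bounded pseudoconvex domain $\Omega\subset{\mathbb C}^n$ with $\sup_\Omega|z_n|^2<e^{-1}$, and put $H=\{z_n=0\}$. If $f$ is holomorphic on $\Omega\cap H$ and $I:=\int_{\Omega\cap H}|f|^2e^{-\varphi}<\infty$, then $f$ is the restriction of a holomorphic function $F$ on $\Omega$ with}
$$
\int_\Omega \frac{|F|^2}{|z_n|^2(-\log |z_n|)^2}\,e^{-\varphi}\le 4\pi I .
$$

Chen [8] showed that H\"ormander's estimate suffices for this theorem. He cuts $f$ off near $H$, corrects it by solving a $\bar\partial$-equation with a singular weight, splits the resulting bound into three terms by Schwarz's inequality, and absorbs two of them. B\l ocki [6], [7] refined this method. Other approaches to $L^2$ extension use the positivity of direct images ([5], [12]), tensor powers ([14]) or a division theorem ([1]). Here we take the extension $F$ of least norm for a suitable weight, and apply H\"ormander's estimate once, to $F\,\partial\psi/\partial z_n$ for an explicit function $\psi(z_n)$. The result is $\int|F|^2e^{-\varphi}\Delta e^{-\psi}\le0$, and this becomes the theorem in the limit. The estimate involves no cut-off function, no splitting and no absorption.

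Several ingredients are borrowed. Carrying an orthogonality relation from one weight to another is the idea of Berndtsson-Charpentier [4], on which [8] also rests. Minimal extensions are central in [5], and H\"ormander's estimate is applied to a similar product in the curvature computation of [3]. The function $1-|z_n|^{2\delta}$ is used in [2]. The function $x-1-\log x$ below is a log-concave second primitive of $x^{-2}$, and such primitives govern the sharp constants in [7], [10].

\medskip

We use H\"ormander's estimate in the same form as [8] (cf. [11]; the statement follows from [9], Ch.~VIII, Theorem 6.1, with the K\"ahler metric $i\partial\bar\partial\phi$). {\it Let $\phi$ be smooth and strictly plurisubharmonic on a pseudoconvex open set $U\subset{\mathbb C}^n$. If a smooth function $u\in L^2(U,e^{-\phi})$ is orthogonal to all holomorphic functions in that space, then}
\begin{equation}\label{hor}
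\int_U|u|^2e^{-\phi}\le\int_U|\bar\partial u|^2_{\partial\bar\partial\phi}\,e^{-\phi}.
\end{equation}
We also use the classical fact that $f$ has some holomorphic extension $G$ to $\Omega$, with no estimate.\footnote{Write $z=(z',z_n)$ and take $\chi\in C^\infty(\Omega)$ equal to $1$ near $\Omega\cap H$ and to $0$ near $\{z\in\Omega:(z',0)\notin\Omega\}$. By [11], Corollary 4.2.6, there is $v\in C^\infty(\Omega)$ with $\bar\partial v=z_n^{-1}f(z')\bar\partial\chi$. Put $G=\chi f(z')-z_nv$.}

\medskip

\textit{Proof of the Theorem.} Write $t=z_n$. Exhaust $\Omega$ by pseudoconvex domains $D_j\subset\subset\Omega$, and take $\varphi_j\downarrow\varphi$ with $\varphi_j$ smooth and strictly plurisubharmonic near $\overline{D}_j$. Fix $j$ and write $D=D_j$. For $0<\delta<1/4$ put
$$
\sigma=\frac{1-|t|^{2\delta}}{\delta},\qquad \eta=\sigma-1-\log\sigma,\qquad w=\Big(1-\frac1\sigma\Big)|t|^{2\delta-2}.
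$$
Since $\sigma\uparrow-\log|t|^2$ as $\delta\downarrow0$, we may take $\delta$ so small that $\sigma>1$ on $\overline D$. Then $0<\eta\le(\sigma-1)^2$ on $\overline D$, and $\psi=-\log\eta$ is bounded there. On $D\setminus H$, differentiation gives
\begin{equation}\label{der}
\eta_t=-\bar t\,w,\qquad \eta_{t\bar t}=\frac{|t|^{4\delta-2}}{\sigma^2}-\delta w .
\end{equation}
Hence $\eta\,\eta_{t\bar t}<(\sigma-1)^2\sigma^{-2}|t|^{4\delta-2}=|\eta_t|^2$, that is, $\psi_{t\bar t}>0$.

The weight $w$ is integrable on $D$ and bounded away from $0$. So the holomorphic extensions of $f|_{D\cap H}$ in $L^2(D,we^{-\varphi_j})$ form a closed affine subspace containing $G$. Let $F$ be its element of least norm, and put
$$
u=F\psi_t=F\,\bar t\,w\,e^{\psi}.
$$
As $|t|^2w\le1$, we have $u\in L^2(D)$. Any holomorphic $h\in L^2(D\setminus H)$ extends holomorphically to $D$, because negative powers of $t$ are not square integrable. Then $th$ lies in $L^2(D,we^{-\varphi_j})$ and vanishes on $H$, so by the minimality of $F$,
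$$
\int_D u\,\bar h\,e^{-\varphi_j-\psi}=\int_D F\,\overline{th}\,w\,e^{-\varphi_j}=0 .
$$
Thus (\ref{hor}) applies to $u$ on the pseudoconvex set $D\setminus H$, with $\phi=\varphi_j+\psi$. Since $\bar\partial u=F\psi_{t\bar t}\,d\bar t$ and $i\partial\bar\partial\phi\ge\psi_{t\bar t}\,i\,dt\wedge d\bar t$, it yields
$$
\int_D|F|^2|\psi_t|^2e^{-\varphi_j-\psi}\le\int_D|F|^2\psi_{t\bar t}\,e^{-\varphi_j-\psi}.
$$
But $(|\psi_t|^2-\psi_{t\bar t})e^{-\psi}=\eta_{t\bar t}$, so this says that $\int_D|F|^2\eta_{t\bar t}\,e^{-\varphi_j}\le0$. All these integrals converge, since $|\psi_t|^2$ and both terms of $\eta_{t\bar t}$ are $O(w)$. By (\ref{der}), and by the minimality of $F$ once more,
\begin{equation}\label{main}
\int_D\frac{|F|^2|t|^{4\delta}}{|t|^2\sigma^2}\,e^{-\varphi_j}
\le\delta\int_D|F|^2w\,e^{-\varphi_j}
\le\delta\int_D|G|^2|t|^{2\delta-2}e^{-\varphi_j}.
\end{equation}

It remains to pass to the limit. The density $\delta|t|^{2\delta-2}$ has mass $\pi$ on the unit disc and concentrates at $0$ as $\delta\to0$. The integral of $|G|^2e^{-\varphi_j}$ over the slice $\overline D\cap\{z_n=t\}$ is a bounded upper semicontinuous function of $t$, and it is at most $I$ at $t=0$. So the right side of (\ref{main}) is at most $\pi I+1/j$ for a sufficiently small $\delta=\delta_j<1/j$. Let $F_j$ be the corresponding extension. As $\sigma\le-2\log|t|$,
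$$
\int_{D_j}\frac{|t|^{4\delta_j}}{|t|^2(-\log|t|)^2}\,|F_j|^2e^{-\varphi_j}\le4\pi I+\frac4j .
$$
The fraction in the integrand is at least $|t|^{-1}(\log|t|)^{-2}\ge1$, and the $\varphi_j$ decrease, so $(F_j)$ is bounded in $L^2$ on each compact subset of $\Omega$. A subsequence therefore converges locally uniformly to a holomorphic extension of $f$, and Fatou's lemma gives the asserted estimate. \hfill$\Box$

\medskip

\textbf{Remark.} The constant $4\pi$ cannot be lowered. Take $\varphi=0$ and $f=1$ on a polydisc centered at $0$ whose last radius is $R<e^{-1/2}$. By the sub-mean value inequality in $z_n$, the left side in the Theorem is at least $2\pi I/(-\log R)$ for every extension. This tends to $4\pi I$ as $R\uparrow e^{-1/2}$.

\end{document}
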